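\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{con}{Construction}
\newtheorem{as}{Assumption}
\def\ma{\mathcal{A}}
\def\mb{\mathcal{B}}
\def\mc{\mathcal{C}}
\def\me{\mathcal{E}}
\def\mf{\mathcal{F}}
\def\mh{\mathcal{H}}
\def\mP{\mathcal{P}}
\def\bs{\setminus}
\newcommand{\co}[1]{\left\langle #1\right\rangle}

\title{\bf A complete intersection theorem for chains in large Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mb_n^c$ be the poset of those subsets of an $n$-set whose sizes lie between $c$ and $n-c$. A family of $k$-chains in $\mb_n^c$ is $t$-intersecting if every two of its chains have at least $t$ sets in common. Erd\H{o}s, Seress and Sz\'ekely found the maximum size of such a family for $t=1$, and for $t\geq2$ when $n$ is large in terms of the other parameters. We solve the problem for all $c\geq 1$, $k$ and $t$ as soon as $n$ exceeds an absolute constant: each largest family consists of the $k$-chains containing at least $t+s$ members of a fixed $(t+2s)$-chain, for some $s\geq0$. This is the analogue for chains of the Ahlswede--Khachatrian theorem.
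\end{abstract}

\section{Introduction}

Much of extremal set theory grew out of one question: how many $k$-subsets of $[n]=\{1,\ldots,n\}$ can pairwise have at least $t$ common elements? By the Erd\H{o}s--Ko--Rado theorem \cite{EKR,F,W}, the sets through $t$ fixed elements are a best choice when $n\geq(t+1)(k-t+1)$. The complete intersection theorem of Ahlswede and Khachatrian \cite{AK} covers every $n$: as conjectured by Frankl \cite{F}, the maximum is attained by the sets containing at least $t+s$ of $t+2s$ fixed elements, for some $s$. See \cite{KS} for a new proof and an extension. For permutations, the corresponding statement was recently proved by Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS}, for all $t$ and all $n$ above an absolute constant.

A $k$-subset of $[n]$ is a chain in a totally ordered set, so the question makes sense in any poset. The \textit{$c$-truncated Boolean algebra} is
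$$\mb_n^c=\{L\subseteq[n]: c\leq|L|\leq n-c\},$$
ordered by inclusion. A \textit{$k$-chain} is a set of $k$ pairwise comparable members of $\mb_n^c$, and a family $\mf$ of $k$-chains is \textit{$t$-intersecting} if $|C\cap C'|\geq t$ for all $C,C'\in\mf$. The $k$-chains through a fixed $t$-chain form a \textit{star}. Intersecting chains in Boolean algebras were studied by P.~L.~Erd\H{o}s, Seress and Sz\'ekely \cite{ESS1,ESS2} and by Ahlswede and Cai \cite{AC}. It is proved in \cite{ESS2} that a star is optimal for $t=1$ and all $n$, and for $t\geq2$ when $n$ is sufficiently large in terms of the other parameters. We are not aware of a later result on the remaining range, where stars are not always optimal.

We settle this problem, with the description of equality, for all but finitely many quadruples $(n,c,k,t)$. The extremal families are of the following kind.

\begin{con}\label{con}
Let $s\geq0$, and let $T$ be a $(t+2s)$-chain in $\mb_n^c$. The \textit{Frankl family}
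$$\ma(T)=\{C: C\text{ is a $k$-chain in }\mb_n^c,\ |C\cap T|\geq t+s\}$$
is $t$-intersecting. It is a star if $s=0$, and it has size $\binom{2k-t}{k}$ if $s=k-t$.
\end{con}

\begin{thm}\label{main}
There is an absolute constant $n_0$ with the following property. Let $n\geq n_0$, $c\geq1$ and $1\leq t\leq k\leq n-2c+1$. If $\mf$ is a $t$-intersecting family of $k$-chains in $\mb_n^c$ of maximum size, then $\mf=\ma(T)$ for some $(t+2s)$-chain $T$ with $0\leq s\leq k-t$. Moreover, $T$ satisfies the condition in Table~\ref{tab}.
\end{thm}

\begin{table}[ht]
\centering
\caption{The chain $T$ of an extremal family}\label{tab}
\smallskip
\begin{tabular}{|c|c|c|l|}
\hline
Case & $s$ & $c$ & Sizes of the members of $T$\\ \hline
(i) & $k-t$ & $\geq1$ & no restriction\\ \hline
(ii) & $<k-t$ & $1$ & the sizes in $[n-1]$ that do not occur are consecutive\\ \hline
(iii) & $<k-t$ & $\geq2$ & the sizes that occur are consecutive\\ \hline
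\end{tabular}
\end{table}

The number $|\ma(T)|$ depends only on the sizes of the members of $T$. Hence the maximum is the largest of at most $n^2$ numbers, which are given explicitly by (\ref{formula}). We also obtain a range in which stars are optimal for every $k$, and the exact range for maximal chains.

\begin{cor}\label{ekr}
Let $n$, $c$, $k$ and $t$ be as in Theorem \ref{main}.
\begin{itemize}
\item[\normalfont(i)] There is an absolute constant $\varepsilon>0$ such that, if $t\leq\varepsilon(n-c-t+1)^2$, then every largest $t$-intersecting family is a star. The star of $\{[c],[c+1],\ldots,[c+t-1]\}$ is one of them.
\item[\normalfont(ii)] Let $c=1$, $k=n-1$ and $t\leq n-3$. The maximum size is $(n-t)!$ if and only if $t\leq(n-t)^2-3(n-t)+3$.
\end{itemize}
\end{cor}

Our proof uses several known ideas. Shifting was applied to chains in \cite{ESS2}. It reduces the question to a weighted problem for sets, whose weights are not invariant under permutations of the ground set. We treat that problem by a variant of the peeling procedure of Kupavskii and Zakharov \cite{KZ}, together with the classical branching argument for covers \cite{EL}. As is done for permutations in \cite{DF,KKLS}, we record where an object differs from a fixed one; the observation that only a few sizes of this record matter also appears in \cite{KKLS}. The main additional ingredient is a set of coefficientwise polynomial inequalities, which make all estimates uniform in $c$ and $k$.

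Section \ref{pre} contains the reduction and the counting lemmas. Theorem \ref{main} and Corollary \ref{ekr} are proved in Section \ref{proof}. Section \ref{rem} treats $c=0$ and lists what remains open. The polynomial inequalities are postponed to Section \ref{ineq}.

\section{Preliminaries}\label{pre}

The case $k=t$ is trivial, so let $k>t$, and let $n$ be larger than a suitable absolute constant. The letter $K$ denotes a positive absolute constant, not necessarily the same at each occurrence. Put
$$m=n-2c+1,\quad d=m-t,\quad \theta=d+c,\quad M=m+24\theta^2,\quad \eta=\theta^{-5/3}n^{-1/9}.$$
Then $n\leq M\leq t+25\theta^2$ and $\theta\eta\leq n^{-1/9}$. Let $\Phi$ be the largest size of a Frankl family.

The elements of $[m]$ are called \textit{positions}. For a position $x$ and a chain $C$, write
$$I_x=[c-1+x],\qquad D(C)=\{x\in[m]: I_x\notin C\}.$$
Up to a permutation of $[n]$, every Frankl family comes from a chain $\{I_x:x\notin J\}$ with $J\subseteq[m]$ and $|J|=d-2s$. It then equals
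$$\ma(J,s)=\{C: C\text{ is a $k$-chain},\ |D(C)\bs J|\leq s\}.$$

Let $1\leq i<j\leq n$, and let $\tau$ be the transposition $(i\ j)$. Call a chain \textit{inverted} if one of its members contains $j$ but not $i$; then none of its members contains $i$ but not $j$. The \textit{$(i,j)$-shift} of $\mf$ replaces $C$ by $\tau C$ for every inverted $C\in\mf$ with $\tau C\notin\mf$. A family fixed by all shifts is \textit{compressed}. A shift preserves the size of $\mf$, and it decreases $\sum_{C\in\mf}\sum_{L\in C}\sum_{x\in L}x$ unless it fixes $\mf$. So finitely many shifts lead to a compressed family.

\begin{lem}\label{shift}
Let $\mf$ be $t$-intersecting. Then so is every shift of $\mf$. If $\mf$ is compressed, then $|D(C)\cup D(C')|\leq d$ for all $C,C'\in\mf$.
\end{lem}
\begin{proof}
For the first assertion, it suffices to consider a chain $C$ that is replaced and a chain $C'$ that is not. If $\tau C'\in\mf$, then $|\tau C\cap C'|=|C\cap\tau C'|\geq t$. Otherwise $C'$ is not inverted, so $\tau$ fixes each member of $C\cap C'$, and again $|\tau C\cap C'|\geq t$.

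Suppose that $\mf$ is compressed and that $C,C'\in\mf$ share fewer than $t$ of the sets $I_x$. Choose such a pair with $\sum_{L\in C}\sum_{x\in L}x$ minimum. Some $L\in C\cap C'$ is not an initial segment, so $j\in L$ and $i\notin L$ for some $i<j$. Then $\tau C\in\mf$. Each $I_x\in C'$ is comparable with $L$, and is therefore fixed by $\tau$. Thus $\tau C$ and $C'$ share the same sets $I_x$ as $C$ and $C'$, contrary to minimality.
\end{proof}

We count chains by polynomials in a variable $y$ that marks the unused sizes. Write $P\preceq Q$ if $Q-P$ has no negative coefficient, and let $\co{P}$ be the coefficient of $y^{m-k}$ in $P$. For $\alpha\geq1$ and $x\geq0$, set
\begin{equation}\label{defA}
A_x^{(\alpha)}=\sum_{(b_0,\ldots,b_l)}\frac{(\alpha+x)!}{b_0!\cdots b_l!}\,y^{x-l},\qquad A_x=A_x^{(c)},
\end{equation}
where the sum is over all compositions of $\alpha+x$ into positive parts with $b_0\geq\alpha$. The coefficient of $y^{x-l}$ counts the ordered partitions of $[\alpha+x]$ into $l+1$ blocks whose first block has size at least $\alpha$. Equivalently, it counts the $l$-chains of proper subsets of $[\alpha+x]$ of size at least $\alpha$.

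A \textit{run} of a set of positions is a maximal interval contained in it. The \textit{offset} $\alpha(\Lambda)$ of an interval $\Lambda$ is $c$ if $\Lambda$ contains $1$ or $m$, and is $1$ otherwise. For disjoint $X,B\subseteq[m]$, define
$$\Psi(X,B)=\prod_{\Lambda\text{ a run of }[m]\bs B}A^{(\alpha(\Lambda))}_{|X\cap\Lambda|},\qquad U(X)=\Psi(X,[m]\bs X).$$
By Lemma \ref{basic} (ii),
\begin{equation}\label{mono}
\Psi(X,B')\preceq\Psi(X,B)\preceq\Psi(X,\emptyset)=A_{|X|}\quad\text{whenever }B\subseteq B'\subseteq[m]\bs X.
\end{equation}
Let $X\neq[m]$. A chain with $D(C)\subseteq X$ is obtained from $\{I_x:x\notin X\}$ by filling in the runs of $X$ independently. Hence exactly $\co{U(X)}$ $k$-chains satisfy $D(C)\subseteq X$. A run $\{x\}$ with $1<x<m$ contributes the factor $2+y$, because the chain uses $I_x$, or $I'_x=I_{x-1}\cup\{c+x\}$, or no set of this size. If we require $x\in D(C)$, this factor becomes $1+y$.

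Let $\mc(X,B,p)$ be the set of chains $C$, of any length, with $D(C)\cap B=\emptyset$ and $|D(C)\bs X|=p$. Write
$$V(X,B,p)=\frac{M^p}{p!}(1+y)^p\,\Psi(X,B),\qquad G_s=\frac{M^s}{s!}\co{(1+y)^sA_{d-2s}}\quad(0\leq s\leq d/2).$$
Since $A_x\preceq A_{x+1}$, we have
\begin{equation}\label{VG}
\co{V(X,\emptyset,p)}\leq(s/M)^{s-p}G_s\quad\text{if }|X|\leq d-2s\text{ and }p\leq s.
\end{equation}
The numbers $G_s$ are compared with $\Phi$ in Lemma \ref{G}.

\begin{lem}\label{count}
If $|X|+p\leq d$, then $\sum_{C\in\mc(X,B,p)}y^{m-|C|}\preceq V(X,B,p)$.
\end{lem}
\begin{proof}
We classify the chains by $R=D(C)\bs X$. Call a run of $X\cup R$ \textit{free} if it avoids $X\cup\{1,m\}$. Let $R_0$ be the set of left endpoints of the free runs, and put $j=p-|R_0|$.

Given $j$, there are at most $m^{p-j}/(p-j)!$ choices for $R_0$. The set $X\cup R_0\cup\{0,m+1\}$ has at most $d-j+1$ gaps between consecutive elements, and $R\bs R_0$ meets each gap in the union of an initial and a final interval. So there are at most $\binom{2d-j+1}{j}\leq(2\theta)^j/j!$ choices for $R\bs R_0$.

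Now fix $R$, and apply Lemma \ref{basic} (i) to each run of $X\cup R$. A free run of length $1$ contributes $1+y$. A free run of length $\ell\geq2$ contributes at most $(\ell+1)!(1+y)^\ell\preceq(2\theta)^{\ell-1}(1+y)^\ell$. Any other run $\Lambda$ contributes at most $(\theta(1+y))^{|\Lambda\cap R|}A^{(\alpha(\Lambda))}_{|\Lambda\cap X|}$. As $X\cup R$ avoids $B$, it follows from (\ref{mono}) that the product is at most $(2\theta)^j(1+y)^p\Psi(X,B)$. Finally,
$$\sum_{j=0}^p\frac{m^{p-j}}{(p-j)!}\cdot\frac{(4\theta^2)^j}{j!}=\frac{(m+4\theta^2)^p}{p!}\leq\frac{M^p}{p!}.\qedhere$$
\end{proof}

Adding one position to $X$ can multiply the weight by about $|X|+c$. The next lemma shows that this bound survives summation over many candidate positions.

\begin{lem}\label{branch}
Let $X,B,Z\subseteq[m]$ be pairwise disjoint, and put $\zeta=|X|+|Z|+c$. For $1\leq q\leq p$,
$$\sum_{S\subseteq Z,\ |S|=q}V\big(X\cup S,\,B\cup(Z\bs S),\,p-q\big)\preceq\left(\frac{4\zeta p}{M}\right)^{q}V(X,B,p).$$
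\end{lem}
\begin{proof}
Write $Z=\{z_1<\cdots<z_N\}$, $z_0=0$ and $z_{N+1}=m+1$. A \textit{string} of length $\ell$ is a set $E=\{z_i,\ldots,z_{i+\ell-1}\}\subseteq Z$. Its \textit{window} is the interval $\Lambda$ of positions strictly between $z_{i-1}$ and $z_{i+\ell}$. Put $\lambda(E)=\alpha(\Lambda)+|X\cap\Lambda|+\ell$, so that $\lambda(E)\leq\zeta$. Among the windows of strings of length $\ell$, at most $\ell+1$ contain a given element of $X$, and at most two contain $1$ or $m$. Therefore
$$\sum_{|E|=\ell}\lambda(E)^\ell\leq\zeta^{\ell-1}\big(2c+(\ell+1)(|X|+N)\big)\leq(2\zeta)^\ell.$$

Split $S$ into maximal strings $E_1,\ldots,E_r$, and put $B'=B\cup(Z\bs S)$. A run of $[m]\bs B'$ that meets $E_i$ lies in the window of $E_i$. Removing the elements of $S$ one at a time, we get from Lemma \ref{basic} (i) and (\ref{mono}) that
$$\Psi(X\cup S,B')\preceq(1+y)^q\,\Psi(X,B)\prod_{i=1}^r\lambda(E_i)^{|E_i|}.$$
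There are $2^{q-1}$ sequences $(|E_1|,\ldots,|E_r|)$ with sum $q$, so the sum of the last product over all $S$ is at most $(4\zeta)^q$. It remains to use $M^{p-q}/(p-q)!\leq(p/M)^qM^p/p!$.
\end{proof}

\begin{cor}\label{hit}
Let $X\cap Z=\emptyset$, $|X|+p\leq d$ and $\zeta=|X|+|Z|+c$. If $12\zeta p\leq M$, then the number of $k$-chains $C\in\mc(X,\emptyset,p)$ with $D(C)\cap Z\neq\emptyset$ is at most $(6\zeta p/M)\co{V(X,\emptyset,p)}$.
\end{cor}
\begin{proof}
If $D(C)\cap Z=S$, then $C\in\mc(X\cup S,Z\bs S,p-|S|)$. Apply Lemmas \ref{count} and \ref{branch}, and sum a geometric series with ratio at most $1/3$.
\end{proof}

\begin{prop}\label{iter}
Let $|Y|+p\leq d$ and $g\geq0$. Let $\mh\subseteq\mc(Y,B,p)$ be a family of $k$-chains with $Y\subseteq D(C)$ for all $C\in\mh$. Suppose that for each $X\supseteq Y$ with $|X|<|Y|+g$, there is a set $Z\subseteq[m]\bs X$ with $|Z|\leq d$ that meets $D(C)$ whenever $C\in\mh$ and $X\subseteq D(C)$. Then
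$$|\mh|\leq(24\theta p/M)^g\co{V(Y,B,p)}.$$
\end{prop}
\begin{proof}
We use induction on $g$, the case $g=0$ being Lemma \ref{count}. Let $g\geq1$, take the set $Z$ given for $X=Y$, and delete from it the elements of $B$. Put $\rho=8\theta p/M\leq1/3$. Split $\mh$ according to the non-empty set $S=D(C)\cap Z$. If $|S|<g$, apply the induction hypothesis with $Y\cup S$, $B\cup(Z\bs S)$, $p-|S|$ and $g-|S|$; otherwise apply Lemma \ref{count}. By Lemma \ref{branch} with $\zeta\leq2\theta$,
$$|\mh|\leq\Big(\sum_{1\leq q<g}\rho^q(3\rho)^{g-q}+\sum_{q\geq g}\rho^q\Big)\co{V(Y,B,p)}\leq(3\rho)^g\co{V(Y,B,p)}.\qedhere$$
\end{proof}

\section{Proof of the main result}\label{proof}

We treat compressed families in Section \ref{s31}, study the largest Frankl families in Section \ref{s32}, and undo the shifts in Section \ref{s33}.

\subsection{Compressed families}\label{s31}

\begin{prop}\label{stab}
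Let $\mf$ be a compressed $t$-intersecting family of $k$-chains that is contained in no $\ma(J,s)$. Then $|\mf|\leq(2/3+Kn^{-1/15})\Phi$.
\end{prop}
\begin{proof}
A \textit{pattern} is a pair $(X,p)$, with $X\subseteq[m]$ and $p\geq0$ an integer, whose \textit{defect} $d-|X|-2p$ is non-negative. Two patterns $(X,p)$ and $(X',p')$ are \textit{compatible} if $|X\cup X'|+p+p'\leq d$. Each pattern is compatible with itself. We say that $(X,p)$ \textit{covers} a chain $C$ if $X\subseteq D(C)$ and $|D(C)\bs X|=p$. In that case,
\begin{equation}\label{cover}
|D(C)\cup X'|+p'\leq d\quad\text{for every }(X',p')\text{ compatible with }(X,p).
\end{equation}

Let $\mf^+=\{C\in\mf:|D(C)|\geq d/2\}$ and $\mP_d=\{(D(C),0):C\in\mf^+\}$. By Lemma \ref{shift}, the members of $\mP_d$ are pairwise compatible patterns. For $\gamma=d,d-1,\ldots,1$, do the following. Add patterns of defect less than $\gamma$ to $\mP_\gamma$, one at a time, for as long as pairwise compatibility can be kept, and call the result $\mP'_\gamma$. Let $\mP_{\gamma-1}$ consist of the members of $\mP'_\gamma$ of defect less than $\gamma$. Thus all members of $\mP_\gamma$ have defect at most $\gamma$. The \textit{depth} of $C\in\mf^+$ is the least $\gamma$ such that a member of $\mP_\gamma$ covers $C$. We count three kinds of chains.

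\medskip\noindent\textbf{Case 1.} Chains of depth $\gamma\geq1$.\medskip

Let $\mh(\gamma,s)$ be the set of chains of depth $\gamma$ with $|D(C)|=d-s$. Suppose that it is non-empty, and put $a=d-2s\geq0$. A member of $\mP_\gamma$ covering one of its chains is not in $\mP_{\gamma-1}$, so it has defect $\gamma$. It is therefore of the form $(X_0,s-\gamma)$ with $|X_0|=a+\gamma$; in particular $\gamma\leq s$. Fix such a pattern. If $\mh(\gamma,s')$ is also non-empty, then compatibility gives $|X_0|+(s-\gamma)+(s'-\gamma)\leq d$, that is, $s'\leq s+\gamma$. Hence at most $\gamma+1$ values of $s$ occur for each $\gamma$.

By (\ref{cover}), we have $|X_0\bs D(C)|\leq\gamma$ for all $C\in\mh(\gamma,s)$. Fix $B\subseteq X_0$ with $|B|=g\leq\gamma$, and set
$$Y=X_0\bs B,\qquad p=s-\gamma+g,\qquad \mh=\{C\in\mh(\gamma,s):D(C)\cap X_0=Y\}\subseteq\mc(Y,B,p).$$
We check the hypothesis of Proposition \ref{iter}. Let $X\supseteq Y$ with $|X|<|Y|+g=a+\gamma$. We may assume that $X\subseteq D(C)$ for some $C\in\mh$. Then $(X,d-s-|X|)$ covers $C$ and has defect $|X|-a\in\{0,\ldots,\gamma-1\}$. Since $C$ has depth $\gamma$, this pattern is not in $\mP'_\gamma$. So it is incompatible with some $(X',p')\in\mP'_\gamma$, which means that
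$$|X\cup X'|+(d-s-|X|)+p'>d.$$
By (\ref{cover}), the set $Z=X'\bs X$ meets $D(C')$ for every $C'\in\mh$ with $X\subseteq D(C')$. Also $|Z|\leq d$, as required.

The $g$ elements of $B$ cut $Y$ into $g+1$ possibly empty parts, whose sizes determine $B$. By Lemma \ref{basic} (ii), we obtain $\sum_{|B|=g}\Psi(X_0\bs B,B)\preceq Q_g(a+\gamma-g)$, where
\begin{equation}\label{defQ}
Q_g(x)=\sum_{x_0+\cdots+x_g=x}A_{x_0}\cdots A_{x_g}
\end{equation}
and the $x_i$ are non-negative integers. Proposition \ref{iter} now gives $|\mh(\gamma,s)|\leq\sum_{g=0}^\gamma N_g$ with
$$N_g=\left(\frac{24\theta p}{M}\right)^g\frac{M^p}{p!}\co{(1+y)^pQ_g(a+\gamma-g)},\qquad p=s-\gamma+g.$$

Put $w=a+\gamma+c$, so that $c\leq w\leq\theta$. We estimate $N_g$ in two ways. First, Lemmas \ref{sum} (i) and \ref{basic} (i) give $Q_g(a+\gamma-g)\preceq w^\gamma(1+y)^{\gamma-g}A_a$. Since $M^p/p!\leq(s/M)^{\gamma-g}M^s/s!$, Lemma \ref{G} (ii) yields
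\begin{equation}\label{first}
N_g\leq(24\theta ws/M)^\gamma G_s\leq K(K\theta w\eta)^\gamma\Phi.
\end{equation}
Second, Lemmas \ref{sum} (ii) and \ref{basic} (i) give
$$(1+y)^gQ_g(a+\gamma-g)\preceq(Kw^{-3/2})^gA_{a+\gamma+g}\preceq(Kw^{-3/2})^gw^{g-\gamma}A_{a+2\gamma}.$$
Using $p!/(p-g)!\geq(p/e)^g$, $w^{-1}\leq\theta w^{-3/2}$ and Lemma \ref{G} (ii), we get
\begin{equation}\label{second}
N_g\leq(K\theta w^{-3/2})^\gamma G_{s-\gamma}\leq K(K\theta w^{-3/2})^\gamma\Phi.
\end{equation}
Now $(\theta w\eta)^{3/5}(\theta w^{-3/2})^{2/5}=n^{-1/15}$. So (\ref{first}) and (\ref{second}) imply $N_g\leq K(Kn^{-1/15})^\gamma\Phi$, and the number of chains of positive depth is at most
$$\sum_{\gamma\geq1}(\gamma+1)^2K(Kn^{-1/15})^\gamma\Phi\leq Kn^{-1/15}\Phi.$$

\medskip\noindent\textbf{Case 2.} Chains of depth $0$.\medskip

Two compatible patterns of defect $0$ satisfy $2|X\cup X'|\leq|X|+|X'|$, and so they coincide. Thus all chains of depth $0$, if there are any, are covered by one pattern $(J,s)$ with $|J|=d-2s$. As $\mf\nsubseteq\ma(J,s)$, there is $C'\in\mf$ such that $Z=D(C')\bs J$ has more than $s$ elements. By Lemma \ref{shift}, we have $|Z|\leq d$, and $Z$ meets $D(C)$ for every $C$ of depth $0$. If $s=0$, this is impossible. If $s\geq1$, then Corollary \ref{hit} and Lemma \ref{G} (ii) bound the number of these chains by $(12\theta s/M)G_s\leq K\theta\eta\Phi\leq Kn^{-1/9}\Phi$.

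\medskip\noindent\textbf{Case 3.} Chains with $|D(C)|<d/2$.\medskip

Put $r=\lfloor d/2\rfloor$. By Lemma \ref{count}, (\ref{VG}) and Lemma \ref{G} (ii), at most $2(r/M)G_r\leq K\eta\Phi$ $k$-chains have $|D(C)|<r$. This finishes the count when $d$ is even.

Let $d=2r+1$, and let $N$ be the number of all $k$-chains with $|D(C)|=r$. Since $r\leq m/2$, some position $x$ lies outside $D(C)$ for at least $N/2$ of them. For such a chain, the transposition $\tau$ of $c-1+x$ and $c+x$ gives $D(\tau C)=D(C)\cup\{x\}$. Hence $\Phi\geq|\ma(\{x\},r)|\geq3N/2$, and $N\leq2\Phi/3$.

Adding the three cases proves the proposition.
\end{proof}

\subsection{The largest Frankl families}\label{s32}

\begin{as}\label{as}
Let $J\subseteq[m]$ with $|J|=a=d-2s$, and suppose that $|\ma(J,s)|=\Phi$. Put $h=k-t-s$, which is non-negative because $\ma(J,s)\neq\emptyset$.
\end{as}

\begin{lem}\label{range}
Under Assumption \ref{as}, suppose that $s\geq1$. Then $s\leq162M/\theta^2$ and $\theta^2\leq Kt$. Consequently, $t\geq8\theta$ and $(M/(t-2a))^s\leq K$.
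\end{lem}
\begin{proof}
Lemma \ref{count} and (\ref{VG}) give $\Phi\leq2G_s$, so the bound on $s$ follows from Lemma \ref{G} (i).

Suppose that $t\leq\varepsilon\theta^2$, where $0<\varepsilon<1$ is a small absolute constant. Then $n\leq M\leq26\theta^2$, so $s\leq K$ and $m+c=t+\theta\leq2\varepsilon\theta^2$. Apply Corollary \ref{hit} with $X=J$, $Z=[m]\bs J$ and $1\leq p\leq s$, and Lemma \ref{count} with $p=0$. By (\ref{VG}) and Lemma \ref{G} (ii),
$$\Phi\leq\frac{12(m+c)s+s}{M}\,G_s\leq K\varepsilon\Phi,$$
where $K$ does not depend on $\varepsilon$. This is false for small $\varepsilon$, and hence $\theta^2\leq Kt$.

It follows that $n\leq M\leq Kt$. Thus $t$ is large and $t\geq8\theta$. Finally, $M/(t-2a)\leq1+36\theta^2/t$ and $s\leq Kt/\theta^2$, which gives the last inequality.
\end{proof}

Let $z_1<\cdots<z_{t+2s}$ be the positions outside $J$. Let $Z$ consist of $z_1$, $z_{t+2s}$ and all $z_i$ adjacent to an element of $J$, so that $|Z|\leq2a+2$. Define $W=\sum y^{m-|C|}$, where $C$ ranges over the chains of any length with $|D(C)|\leq s$ and $D(C)\cap(J\cup Z)=\emptyset$.

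\begin{lem}\label{approx}
Under Assumption \ref{as}, we have $\co{WA_a}\leq\Phi\leq\co{WU(J)}+K(a+c)\eta\Phi$.
\end{lem}
\begin{proof}
No position outside $J\cup Z$ is adjacent to $J$. So exactly $\co{WU(J)}$ members of $\ma(J,s)$ satisfy $D(C)\cap Z=\emptyset$. By Corollary \ref{hit} with $\zeta\leq3(a+c)$, together with (\ref{VG}) and Lemma \ref{G} (ii), there are at most $36(a+c)(s/M)G_s\leq K(a+c)\eta\Phi$ other members.

On the positions outside $J\cup Z$, the map $z_i\mapsto a+i$ preserves adjacency and non-adjacency, and its values lie in $\{a+2,\ldots,m-1\}$. Therefore $\co{WA_a}\leq|\ma([a],s)|\leq\Phi$.
\end{proof}

\begin{prop}\label{shape}
Under Assumption \ref{as}, suppose that $h\geq1$. If $c=1$, then $J$ has at most one run. If $c\geq2$, then every run of $J$ contains $1$ or $m$.
\end{prop}
\begin{proof}
Suppose not. Then $J$ has a run of offset $1$ whose length $z$ satisfies $c+a-z\geq2$. By Lemmas \ref{basic} (ii) and \ref{gain},
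$$U(J)-y^a\preceq A_{a-z}A_z^{(1)}-y^a\preceq\tfrac56(A_a-y^a).$$
Hence Lemma \ref{approx} gives
\begin{equation}\label{small}
\co{W(A_a-y^a)}\leq K(a+c)\eta\Phi.
\end{equation}
As $(a+c)\eta\leq n^{-1/9}$, the same lemma then gives $\co{y^aW}\geq\Phi/2$. This number is the coefficient of $y^j$ in $W$, where $j=m-k-a=s-h$. In particular, $0\leq j\leq s-1$.

By Lemma \ref{count} with $X=\emptyset$, we have $W\preceq2(M^s/s!)(1+y)^s$. Thus $(M^s/s!)\binom sj\geq\Phi/4$. On the other hand, at least $t+2s-2a-2$ positions lie outside $J\cup Z$, and they contain at least $(t-2a)^s/s!$ sets of $s$ pairwise non-adjacent positions. So $((t-2a)^s/s!)(1+y)^s\preceq W$. Also $(a+c)y^{a-1}\preceq A_a-y^a$, by the composition $(c+a-1,1)$ in (\ref{defA}). Using Lemma \ref{range} and $\binom{s}{j+1}\geq\binom sj/s$, we obtain
$$\co{W(A_a-y^a)}\geq(a+c)\frac{(t-2a)^s}{s!}\binom{s}{j+1}\geq\frac{(a+c)\Phi}{Ks}.$$
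With (\ref{small}), this yields $1\leq Ks\eta\leq Kn^{-1/9}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{ekr}}\label{s33}

\begin{lem}\label{unshift}
If $\mf$ is $t$-intersecting and a shift of $\mf$ is a Frankl family of size $\Phi$, then $\mf$ is a Frankl family.
\end{lem}
\begin{proof}
After relabelling $[n]$, the shifted family is $\ma=\ma(T)=\ma(J,s)$ as in Assumption \ref{as}. There is a transposition $\tau=(i\ j)$ such that $|\mf\cap\{C,\tau C\}|=|\ma\cap\{C,\tau C\}|$ for all $C$. Let $T'$ be the set of members of $T$ moved by $\tau$. If $T'=\emptyset$, then $\mf=\ma$. Otherwise fix $I_{x_0}\in T'$, and name $i$ and $j$ so that the members of $T'$ contain $i$ but not $j$.

Put $\me=\ma\bs\tau\ma$. Each $C\in\me$ meets $T'$ and satisfies $|C\cap(T\bs T')|<t+s$. Conversely, a $k$-chain that meets $T'$ and has $|C\cap T|=t+s$ lies in $\me$. Join $C,C'\in\me$ by an edge if $|(C\cap C')\bs T'|<t$. Since both chains meet $T'$, every member of $C\cap\tau C'$ is fixed by $\tau$, and so lies in $(C\cap C')\bs T'$. Hence, for an edge $CC'$, the chains $C$ and $\tau C'$ are not both in $\mf$. For each $C\in\me$, exactly one of $C$ and $\tau C$ is in $\mf$. It therefore suffices to prove that the graph on $\me$ is connected, as then $\mf=\ma$ or $\mf=\tau\ma$.

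Call an $s$-set $R\subseteq[m]\bs J$ \textit{admissible} if it avoids $Z\cup\{x_0\}$ and has no two adjacent elements, with $Z$ as in Section \ref{s32}. Any $t$ positions outside $J$ contain an admissible set. This is trivial for $s=0$, and follows from $t\geq8\theta$ for $s\geq1$. In particular, for any two admissible sets there is an admissible set disjoint from both.

Let $\Pi$ consist of the members of $\mb_n^c\bs T$ comparable with all members of $T$. Put $l=\max\{0,h-s\}$; then $l\leq a$. Let $H$ be the graph on the $l$-chains in $\Pi$ in which disjoint chains are adjacent. For $l=0$ it is a single vertex with a loop.

We claim that $H$ is connected, and that every chain in $\Pi$ is disjoint from some vertex of $H$. We may assume $l\geq1$. The chain $T$ cuts $[n]$ into blocks. Let $\pi$ range over the orderings of $[n]$ in which every member of $T$ is a prefix, and let $F(\pi)$ be the $a$-chain of the prefixes of $\pi$ that lie in $\Pi$. Every chain in $\Pi$ is contained in some $F(\pi)$. If $\pi^*$ arises from $\pi$ by reversing each block, then $F(\pi)\cap F(\pi^*)=\emptyset$. This proves the second part of the claim. It also shows that all $l$-subsets of $F(\pi)$ and of $F(\pi^*)$ lie in one component $H(\pi)=H(\pi^*)$.

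Let $\pi'$ arise from $\pi$ by exchanging two neighbours within a block. Then $|F(\pi')\cap F(\pi^*)|\leq1$, and equality requires that the block has two elements and corresponds to a run of $J$ of length $1$ and offset $1$. So $H(\pi')=H(\pi)$, unless $l=a$ and the block is of this kind. Since $h\geq l\geq1$, Proposition \ref{shape} allows at most one such block. The two orders of that block are interchanged by $\pi\mapsto\pi^*$, and the claim follows.

For an admissible set $R$ and a vertex $E$ of $H$, let $C(R,E)$ consist of the sets $I_x$ with $x\notin J\cup R$, the members of $E$, and the sets $I'_x$ for the $h-l$ smallest $x\in R$. This is a $k$-chain in $\me$. If $R\cap R'=\emptyset$ and $E\cap E'=\emptyset$, then $C(R,E)$ and $C(R',E')$ share exactly $t$ sets, one of which is $I_{x_0}$; so they are adjacent. Any two vertices of $H$ are joined by a walk of some length at least $2$. Any two admissible sets are joined by a sequence of admissible sets of that same length, with consecutive terms disjoint. Hence all chains $C(R,E)$ lie in one component.

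Finally, let $C\in\me$. Choose an admissible set $R$ among the positions of $C\cap(T\bs T')$ if there are at least $t$ of them, and among the positions of $C\cap T$ otherwise. Choose $E$ disjoint from $C$. In both cases $C$ is adjacent to $C(R,E)$, and the graph is connected.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{main}}}]
By Construction \ref{con}, we have $|\mf|\geq\Phi$. Apply shifts to $\mf$ until a compressed family is reached. By Lemma \ref{shift} and Proposition \ref{stab}, this family is contained in a Frankl family, so it is a Frankl family of size $\Phi$. Applying Lemma \ref{unshift} to the shifts in reverse order, we see that $\mf$ is a Frankl family. The conditions in Table \ref{tab} follow from Proposition \ref{shape}.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Corollary \ref{ekr}}}]
(i) Since $\theta=n-c-t+1$, Theorem \ref{main} and Lemma \ref{range} give $s=0$. By (\ref{mono}), a star has size at most $\co{A_d}$, and the stated star has this size.

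(ii) Here $\theta=n-t$, and the largest star has size $\theta!$. Let $s=1$, and let $J$ be an interval of length $\theta-3$. There are $(\theta-2)!$ chains with $D(C)\subseteq J$. For $x\notin J$, the number of chains with $D(C)\bs J=\{x\}$ is $(\theta-1)!-(\theta-2)!$ if $x$ is adjacent to $J$, and $(\theta-2)!$ otherwise. Hence
$$|\ma(J,1)|\leq(\theta-2)!\,(t+2\theta-3),$$
with equality when $1,m\notin J$. The right side exceeds $\theta!$ exactly when $t>\theta^2-3\theta+3$.

Now let $t\leq\theta^2-3\theta+3$. By Proposition \ref{shape}, it remains to exclude $s\geq2$ in Assumption \ref{as}. We have $m\leq\theta^2$, so $\theta\to\infty$ as $n\to\infty$, and $s\leq K$ by Lemma \ref{range}. The constant term of $W$ is thus at most $m^s/s!+Km^{s-1}$, and that of $U(J)$ is at most $(\theta-2s)!$. Lemma \ref{approx} gives $\Phi\leq(1/2+o(1))\theta!$, contrary to $\Phi\geq\theta!$.
\end{proof}

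\section{Concluding remarks}\label{rem}

By inclusion and exclusion, the sizes of the families in Theorem \ref{main} are
\begin{equation}\label{formula}
|\ma(J,s)|=\sum_{R\subseteq[m]\bs J,\ |R|\leq s}(-1)^{s-|R|}\binom{t+2s-|R|-1}{s-|R|}\co{U(J\cup R)}.
\end{equation}

One may also allow $\emptyset$ and $[n]$ as members of chains, that is, take $c=0$. For $t=1$ this case is treated in \cite{ESS1}. For $t\geq2$ our proof needs only the changes listed below.

\begin{prop}
Let $c=0$ and $2\leq t\leq k\leq n+1$, with $n$ larger than an absolute constant. Then every largest $t$-intersecting family of $k$-chains in $\mb_n^0$ is a Frankl family.
\end{prop}
\begin{proof}
Use $c=0$ in the definitions of $m$, $I_x$ and $I'_x$, but use $c=1$ in $\theta$, $\zeta$, $A_x$, $\Psi$ and the estimates. A run of length $\ell$ containing $1$ or $m$ now contributes $(1+y)A_{\ell-1}$, and we redefine $U$ accordingly. Since $(1+y)A_{\ell-1}\preceq A_\ell$, all upper bounds of Section \ref{pre} remain valid.

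In the lower bounds for $\Phi$ in Lemmas \ref{approx} and \ref{G}, replace $[a]$ by $\{2,\ldots,a+1\}$, which avoids $1$ and $m$ because $t\geq2$. This replaces $t^s$ by $(t-1)^s$ in Lemma \ref{G}, and requires adding $z_2$ to $Z$ in Section \ref{s32}, so that $t-2a$ becomes $t-2a-1$. Only the constants are affected. In Case 3 of Proposition \ref{stab}, choose $1<x<m$, which is possible as $r\leq(m-2)/2$, and transpose $x-1$ and $x$.

If $h\geq1$, the proof of Proposition \ref{shape} shows that $J$ has at most one run. It also shows that $1,m\notin J$. Indeed, by the recurrence for the number of surjections, the coefficient of $y^{a-l}$ in $A_a$ is $l+1$ times that in $(1+y)A_{a-1}$, whence $(1+y)A_{a-1}-y^a\preceq\frac12(A_a-y^a)$. The proofs of Lemma \ref{unshift} and Theorem \ref{main} then apply as written.
\end{proof}

Our constant $n_0$ is effective but very large, and we do not know whether Theorem \ref{main} holds for every $n$. It would also be interesting to have a simple rule for the best $s$ and the best place of $T$ in Table \ref{tab}, and to solve the same problem for chains of subspaces, where the case $t=1$ was studied by Czabarka \cite{C}.

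\section{Some inequalities}\label{ineq}

Here we prove the estimates used above. By the \textit{weight} of a composition we mean its multinomial coefficient in (\ref{defA}).

\begin{lem}\label{basic}
Let $\alpha\geq\beta\geq1$ and $x,z\geq0$.
\begin{itemize}
\item[\normalfont(i)] $(\alpha+x+1+y)A_x^{(\alpha)}\preceq A_{x+1}^{(\alpha)}\preceq(\alpha+x+1)(1+y)A_x^{(\alpha)}$.
\item[\normalfont(ii)] $A_x^{(\alpha)}A_z^{(\beta)}\preceq A_{x+z}^{(\alpha)}$. In particular, $A_z^{(\beta)}\preceq A_z^{(\alpha)}$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Each composition for $A_{x+1}^{(\alpha)}$ arises in exactly one way from a composition $(b_0,\ldots,b_l)$ for $A_x^{(\alpha)}$, by appending a part $1$ or by increasing the last part. The first operation multiplies the term by $\alpha+x+1$. The second multiplies it by $y(\alpha+x+1)/(b_l+1)$, where $1\leq b_l\leq\alpha+x$.

(ii) Take compositions $(b_0,\ldots,b_l)$ and $(b'_0,\ldots,b'_{l'})$ for the two factors, and put $v=b'_0-\beta$. Send this pair to $(b_0,\ldots,b_{l-1},b_l+v,b'_1,\ldots,b'_{l'})$. The map is injective, since the partial sums below $\alpha+x$ determine the first composition. It preserves the exponent of $y$, and multiplies the product of the weights by
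\begin{equation}\label{ratio}
\prod_{j=1}^{v}\frac{\alpha+x+j}{b_l+j}\prod_{j=v+1}^{z}\frac{\alpha+x+j}{\beta+j}.
\end{equation}
Each factor here is at least $1$.
\end{proof}

\begin{lem}\label{gain}
If $z\geq1$ and $c+x\geq2$, then $A_xA_z^{(1)}-y^{x+z}\preceq\frac56(A_{x+z}-y^{x+z})$.
\end{lem}
\begin{proof}
For $\alpha=c$ and $\beta=1$, the ratio (\ref{ratio}) is at least $(z+2)/(b'_0+1)$. Fix $l'\geq1$. Over the ordered partitions of $[z+1]$ into $l'+1$ blocks, the mean of $b'_0$ is at most $(z+1)/2$. By convexity, the mean of the ratio is at least $2(z+2)/(z+3)\geq3/2$. Thus $y^zA_x+\frac32A_x(A_z^{(1)}-y^z)\preceq A_{x+z}$, which can be written as
$$A_xA_z^{(1)}-y^{x+z}\preceq\tfrac23(A_{x+z}-y^{x+z})+\tfrac13y^z(A_x-y^x).$$
In an ordered partition with at least two blocks, $z$ new elements can be added to the existing blocks in at least two ways. So $2y^z(A_x-y^x)\preceq A_{x+z}-y^{x+z}$, and the lemma follows.
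\end{proof}

For $x\geq0$, put $\nu(x)=x+2$ if $c=1$, and $\nu(x)=2$ if $c\geq2$. Let $\omega(x)=2\nu(x)e^{-x^2/(c+2x)}$. Then $\omega(0)=4$. Since $e^{-x^2/(c+2x)}\leq e^{-x^2/(3c)}+e^{-x/3}$, we have
\begin{equation}\label{omega}
\sum_{x\geq0}\omega(x)\leq K\sqrt c.
\end{equation}

\begin{lem}\label{merge}
If $0\leq x\leq z$, then $(c+x+z+1)(c+x+z+2)(1+y)A_xA_z\preceq\omega(x)A_{x+z+2}$.
\end{lem}
\begin{proof}
Take compositions $(b_0,\ldots,b_l)$ for $A_x$ and $\mathbf b'$ for $A_z$. Send this pair to
$$(\mathbf b',\,b_0-c+1,\,b_1,\ldots,b_l,\,1)\qquad\text{and to}\qquad(\mathbf b',\,b_0-c+2,\,b_1,\ldots,b_l).$$
Both maps are injective. The first preserves the exponent of $y$, and the second raises it by $1$. Each multiplies the product of the weights by at least
$$\frac{(c+x+z+2)!}{(c+x)!\,(c+z)!}\cdot\frac{b_0!}{(b_0-c+2)!}.$$
As $c\leq b_0\leq c+x$, the second fraction is at least $c!/\nu(x)$. So the ratio is at least
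$$\frac{(c+x+z+1)(c+x+z+2)}{\nu(x)}\prod_{j=1}^x\frac{c+z+j}{c+j}.$$
Each factor of the product is at least $(c+2x)/(c+x)\geq e^{x/(c+2x)}$. Adding the inequalities given by the two maps completes the proof.
\end{proof}

\begin{lem}\label{sum}
For $g,x\geq0$, the polynomial $Q_g(x)$ defined in (\ref{defQ}) satisfies
\begin{itemize}
\item[\normalfont(i)] $Q_g(x)\preceq(x+1)^gA_x$;
\item[\normalfont(ii)] $(1+y)^gQ_g(x)\preceq\big(K\sqrt c\,(c+x+2g)^{-2}\big)^gA_{x+2g}$.
\end{itemize}
\end{lem}
\begin{proof}
There are at most $(x+1)^g$ summands, so (i) follows from Lemma \ref{basic} (ii).

For (ii), let $g\geq1$ and reorder a summand so that $x_0\geq x_1\geq\cdots\geq x_g$. Put $z_i=x_0+\cdots+x_i+2i$. Then $c+z_i\geq(i/g)(c+x+2g)$. For $1\leq i\leq g$, Lemma \ref{merge} gives
$$(1+y)A_{x_i}A_{z_{i-1}}\preceq2\omega(x_i)(c+z_i)^{-2}A_{z_i}.$$
Applying these in turn and using $g!\geq(g/e)^g$, we get
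$$(1+y)^gA_{x_0}\cdots A_{x_g}\preceq\left(\frac{2e^2}{(c+x+2g)^2}\right)^g\omega(x_1)\cdots\omega(x_g)\,A_{x+2g}.$$
A summand is determined by the place of a largest entry and by its other $g$ entries. There are $g+1\leq2^g$ places, so (ii) follows from (\ref{omega}).
\end{proof}

\begin{lem}\label{G}
Let $0\leq s\leq d/2$.
\begin{itemize}
\item[\normalfont(i)] If $s\geq1$, then $G_s\leq\big(81M/(s\theta^2)\big)^s\Phi$.
\item[\normalfont(ii)] If $0\leq\gamma\leq s$, then $(s/M)^\gamma G_s\leq K(K\eta)^\gamma\Phi$. In particular, $G_s\leq K\Phi$.
\end{itemize}
\end{lem}
\begin{proof}
Put $a=d-2s$ and $\lambda=M/\theta^2$. We have $G_0=\co{A_d}=|\ma([d],0)|\leq\Phi$, so let $s\geq1$. Apply Lemma \ref{merge} $s$ times with $x=0$. Since $\theta(\theta-1)\cdots(\theta-2s+1)\geq(\theta/e)^{2s}$, we get $(1+y)^sA_a\preceq(4e^2/\theta^2)^sA_d$. Hence
\begin{equation}\label{Gs}
G_s\leq\frac{(4e^2\lambda)^s}{s!}\,\Phi\leq\left(\frac{81\lambda}{s}\right)^s\Phi,
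\end{equation}
which is (i).

Next we show that $G_s\leq K\Phi$. By (\ref{Gs}), this holds if $s\geq81\lambda$. It also holds if $t<\theta^2$, because then $\lambda\leq26$. So let $t\geq\theta^2$ and $s<81\lambda$, whence $s\leq Kt/\theta^2$. The interval $\{a+2,\ldots,m-1\}$ contains $\binom{t+s-1}{s}\geq t^s/s!$ sets $R$ of $s$ pairwise non-adjacent positions. For each of them, $\ma([a],s)$ has $\co{(1+y)^sA_a}$ members with $D(C)\bs[a]=R$. Therefore
$$G_s\leq(M/t)^s\Phi\leq(1+25\theta^2/t)^s\Phi\leq K\Phi.$$

It follows that $(s/M)^\gamma G_s\leq K(\theta/n)^\gamma\Phi$. We also have $(s/M)^\gamma G_s\leq K(81/\theta^2)^\gamma\Phi$. This is immediate if $s<81\lambda$, and otherwise (\ref{Gs}) gives $G_s\leq(81\lambda/s)^\gamma\Phi$. As $(\theta^{-2})^{8/9}(\theta/n)^{1/9}=\eta$, these two bounds imply (ii).
\end{proof}

\end{document}
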